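\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Rp}{\mathcal{R}^+}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\iR}{\sqrt{-1}\,\mathbb{R}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of the inversion formula of type $BC$]{A short proof of the inversion formula for the hypergeometric Fourier transform of type $BC$}
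\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inversion formula of Honda, Oda and Shimeno for the hypergeometric Fourier transform of type $BC$, for all the multiplicities they consider. We show that the explicit spectral measure depends real analytically on the multiplicity, which reduces the formula to the non-negative case.
\end{abstract}

\maketitle

\section*{Introduction}

The hypergeometric functions of Heckman and Opdam \cite{HO,He} extend the zonal spherical functions of Riemannian symmetric spaces by letting the root multiplicities $\bk$ vary continuously. For $\bk\ge0$, Opdam \cite{Op95} proved the inversion formula, the Paley-Wiener theorem and the Plancherel theorem for the associated Fourier transform. The spectrum is then purely continuous, with density $|\cc(\lambda,\bk)|^{-2}$. For negative multiplicities it can have components of lower dimension, which he studied in \cite{Op99} for reduced root systems.

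A root system of type $BC$ has three multiplicities $\bk_s,\bk_m,\bk_\ell$. The spectral decomposition was found by Flensted-Jensen \cite{FJ} in rank one, and by Shimeno \cite{Sh} for the parameters given by one-dimensional $K$-types on Hermitian symmetric spaces. Honda, Oda and Shimeno \cite[Theorem~5.3]{HOS} obtained it in every rank, for all real $\bk$ with
\[
\bk_s+\bk_\ell>-\tfrac12,\qquad \bk_m\ge0 .
\]
See \cite{BR} for a recent application to Brownian motion.

The proof in \cite{HOS}, the only one we know in this generality, extends the method of \cite{Sh}. An integral of the Harish-Chandra series is moved from deep in the negative chamber to the imaginary subspace, and residues are collected by induction on the codimension. The residues must then be reassembled into hypergeometric functions. This requires a partial sum of Harish-Chandra series, with its own regularity and growth properties, and an analysis of successive restrictions of the $\cc$-function. The case $\bk_m=0$ is handled by reduction to rank one. The basic estimates use shift operators and the graded Hecke algebra.

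In this paper we start from the final formula and prove that it is real analytic in $(\bk_s,\bk_\ell)$. Since it holds for $\bk\ge0$, it then holds everywhere. Analyticity is a local question, and it concerns only the measure, so the hypergeometric function is never expanded at a residual point. On each component of the spectrum the density is a regular function times one factor
\[
\frac{\pi\sin\pi z}{\cos\pi z-\cos\pi s}
\]
for each continuous variable $z$. When the poles of this factor cross the imaginary axis, the singularity of the integral is cancelled by the components that appear at that moment. This takes one contour shift in one variable. There is no induction on the codimension, and $\bk_m=0$ is included. The estimate of the hypergeometric function comes from a first order equation along rays, without shift operators. No result of \cite{HOS} is used.

Several ideas are borrowed. Neretin \cite[\S4]{Ne} found the Plancherel formula for Berezin kernels by continuing an integral of Gamma functions in a parameter while its poles cross the contour, and this is the closest precedent for our method. Related residue calculations for $BC$-type orthogonal polynomials are in \cite{DS,St}. The use of the reflection formula in Lemma~\ref{lem:factor} comes from \cite[Proposition~5.4]{HOS}, and that paper also uses the zeros of $\cc^{-1}$ on the diagonals to exclude repeated residues. Lemma~\ref{lem:Phi} is a simple case of Gangolli's estimate \cite{Ga}. Lemma~\ref{lem:F} combines the restriction to rays used in \cite{dJ} and \cite[\S6]{Op95}, the Euler operator argument of Dunkl theory (cf.\ \cite{DJO}), and the classical treatment of a regular singular point.

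In Section~\ref{sec:F} we recall the hypergeometric function and estimate it. In Section~\ref{sec:transform} we introduce the transforms and quote Opdam's theorem. In Section~\ref{sec:measure} we define the spectral measure and prove its analyticity (Proposition~\ref{prop:analytic}). In Section~\ref{sec:inversion} we deduce the inversion formula (Theorem~\ref{thm:main}), and from it the Paley-Wiener and Plancherel theorems (Corollary~\ref{cor:PW}).

\section{Hypergeometric functions and their growth}\label{sec:F}

In this section we fix notation and prove two estimates. Our normalizations agree with those of \cite{HOS}.

Let $\NN=\{0,1,2,\dots\}$. We identify $\fa$ and $\fa^*$ with the Euclidean space $\RR^r$, and write $\langle\cdot,\cdot\rangle$ for the bilinear form and $\|\cdot\|$ for the Hermitian norm on $\CC^r$. Put $\beta_j(x)=2x_j$. The positive roots are
\[
\Rp=\{\beta_j,\ 2\beta_j\,;\,1\le j\le r\}\cup\{\beta_p\pm\beta_q\,;\,1\le q<p\le r\}.
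\]
The roots $\beta_j$, $\beta_p\pm\beta_q$, $2\beta_j$ have multiplicities $\bk_s$, $\bk_m$, $\bk_\ell$ respectively. The Weyl group $W$ consists of the signed permutations, and $r_\alpha$ is the reflection in $\alpha$. The chambers $\fa_+$ and $\fa_+^*$ are given by $0<x_1<\dots<x_r$, and $Q_+$ is the $\NN$-span of $\Rp$. Put
\[
\rho(\bk)=\tfrac12\sum_{\alpha\in\Rp}\bk_\alpha\alpha,\qquad
\delta_\bk=\prod_{\alpha\in\Rp}\bigl|e^{\alpha/2}-e^{-\alpha/2}\bigr|^{2\bk_\alpha}.
\]

\emph{Throughout the paper $m=\bk_m\ge0$ is fixed.} We let $\bk$ vary in
\[
\UU=\{(\bk_s,\bk_\ell)\in\CC^2\,;\,\re(\bk_s+\bk_\ell)>-\tfrac12\},
\]
where $\delta_\bk$ is locally integrable. Put $\UU_\RR=\UU\cap\RR^2$ and $\UU_+=(0,\infty)^2$. A holomorphic function on $\UU$, or a real analytic function on $\UU_\RR$, is determined by its values on $\UU_+$.

For $1\le j\le r$, $1\le q<p\le r$ and $0\le i\le r$ define
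\begin{gather*}
\tilde\cc_j(\lambda)=\frac{2^{-\bk_s}\,\Gamma(\frac{\lambda_j}2)\Gamma(\frac{\lambda_j+1}2)}
{\Gamma(\frac{\lambda_j+\bk_s+1}2)\Gamma(\frac{\lambda_j+\bk_s+2\bk_\ell}2)},\qquad
\tilde\cc_{pq}(\lambda)=\prod_\pm\frac{\Gamma(\frac{\lambda_p\pm\lambda_q}2)}{\Gamma(\frac{\lambda_p\pm\lambda_q}2+m)},\\
\gamma_i(\bk)=\prod_{j=1}^i\frac{\Gamma(\bk_s+\bk_\ell+(j-1)m)\,\Gamma(m)}{\Gamma(2(\bk_s+\bk_\ell+(j-1)m))\,\Gamma(jm)} .
\end{gather*}
Removable singularities are understood to be removed; thus $\Gamma(m)/\Gamma(jm)=j$ for $m=0$. By the duplication formula, $\gamma_i$ is holomorphic and nowhere zero on $\UU$. It is the constant denoted by $\tilde\cc_{\varTheta_i}(\rho(\bk),\bk)$ in \cite{HOS}. Put
\begin{equation}\label{eq:c}
\cc^{\varTheta_i}(\lambda,\bk)=\frac{\gamma_i(\bk)}{\gamma_r(\bk)}\prod_{p>i}\Bigl(\tilde\cc_p(\lambda)\prod_{q<p}\tilde\cc_{pq}(\lambda)\Bigr).
\end{equation}
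For $i=0$ this is Harish-Chandra's function $\cc(\lambda,\bk)$.

By Stirling's formula, $\Gamma(z+\sigma)/\Gamma(z+\sigma')$ grows at most polynomially as $|\im z|\to\infty$, uniformly for bounded $\re z,\sigma,\sigma'$. The Gamma products that we integrate are built from such quotients, with $z=\pm\lambda_j/2$ or $(\pm\lambda_p\pm\lambda_q)/2$. Grouping the quotients by variable, we see that such a product has polynomial growth, locally uniformly in $\bk$, on any tube with compact base on which it is regular. We use this without further comment.

The Harish-Chandra series on $\fa_+$ is $\varPhi(\lambda,\bk)=\delta_\bk^{-1/2}\sum_{\kappa\in Q_+}\theta_\kappa e^{\lambda-\kappa}$, where $\theta_0=1$ and
\begin{equation}\label{eq:rec}
\langle\kappa,\kappa-2\lambda\rangle\,\theta_\kappa
=\sum_{\alpha\in\Rp}\bk_\alpha(\bk_\alpha+2\bk_{2\alpha}-1)\langle\alpha,\alpha\rangle\sum_{j\ge1}j\,\theta_{\kappa-j\alpha}
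\end{equation}
(see \cite[Theorem~2.1.1, \S4.2]{He}). Here $\bk_{2\alpha}=0$ if $2\alpha$ is not a root, and $\theta_\kappa=0$ if $\kappa\notin Q_+$. The Cherednik operators
\[
T(\bk,y)=\partial_y+\sum_{\alpha\in\Rp}\frac{\bk_\alpha\alpha(y)}{1-e^{-\alpha}}(1-r_\alpha)-\rho(\bk)(y)\qquad(y\in\fa)
\]
commute, so $T(\bk,p)$ is defined for every polynomial $p$ on $\fa^*$. We take the following facts from \cite[Ch.~4]{He}, \cite{Op93} and \cite[Theorem~3.15]{Op95}.

\begin{thm}[Heckman, Opdam]\label{thm:HO}
{\rm(1)} The function
\begin{equation}\label{eq:F}
F(\lambda,\bk;x)=\sum_{w\in W}\cc(w\lambda,\bk)\,\varPhi(w\lambda,\bk;x)\qquad(\lambda\text{ generic},\ x\in\fa_+)
\end{equation}
extends to an analytic function on $\CC^r\times\UU\times\fa$. It is holomorphic in $(\lambda,\bk)$ and $W$-invariant in $\lambda$ and in $x$, and $\overline{F(\lambda,\bk;x)}=F(\bar\lambda,\bar\bk;x)$.

{\rm(2)} For $\bk\in\UU_+$ and $\lambda\in\CC^r$ there is a real analytic function $G$ on $\fa$ such that $G(0)=1$, $T(\bk,y)G=\lambda(y)G$ for all $y\in\fa$, and $F(\lambda,\bk;x)=|W|^{-1}\sum_{w}G(wx)$.
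\end{thm}

\begin{lem}\label{lem:Phi}
Let $x\in\fa_+$. Then $\varPhi(\lambda,\bk;x)$ is holomorphic in $(\lambda,\bk)$ where $\re\lambda$ has distance less than $\frac12$ from $-\Cl(\fa_+^*)$. In this region it is bounded when $\re\lambda$ and $\bk$ are bounded.
\end{lem}

\begin{proof}
For $\kappa\in Q_+\setminus\{0\}$ we have $\|\kappa\|\ge2$, so $\re\langle\kappa,\kappa-2\lambda\rangle\ge\|\kappa\|^2-\|\kappa\|\ge\frac12\|\kappa\|^2$. By \eqref{eq:rec}, $|\theta_\kappa|e^{-\kappa(x)/2}$ is therefore at most $M\|\kappa\|^{-2}$ times the largest of the preceding such numbers, with $M$ independent of $\lambda$ and of bounded $\bk$. Since $\|\kappa\|^2\ge M$ for all but finitely many $\kappa$, we get $|\theta_\kappa|\le Ce^{\kappa(x)/2}$ uniformly. Hence $\sum\theta_\kappa e^{-\kappa(x)}$ converges uniformly.
\end{proof}

For $x\in\CC^r$ put $H_\lambda(x)=\max_{w\in W}\re\lambda(wx)$. This is non-negative because $-1\in W$.

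\begin{lem}\label{lem:F}
Let $K\subset\UU$ be compact, $R>0$, and $B=\{x\in\CC^r\,;\,\|\re x\|<R,\ \|\im x\|<1\}$. Then $F(\lambda,\bk;\cdot)$ extends holomorphically to $B$, and there are $C$ and $N$ such that
\[
|F(\lambda,\bk;x)|\le C(1+\|\lambda\|)^Ne^{H_\lambda(x)}\qquad(\lambda\in\CC^r,\ \bk\in K,\ x\in B).
\]
\end{lem}

\begin{proof}
We may assume that $K$ is the closure of a convex open set meeting $\UU_+$. Taking $y=x$ in Theorem~\ref{thm:HO}(2) gives
\begin{equation}\label{eq:ray}
(E+A-\lambda(x))G=0,\qquad G(0)=1,
\end{equation}
where
\[
E=\sum_jx_j\partial_j,\qquad
A=\sum_{\alpha\in\Rp}\frac{\bk_\alpha\alpha(x)}{1-e^{-\alpha(x)}}(1-r_\alpha)-\rho(\bk)(x).
\]
The coefficients of $A$ are holomorphic near $\Cl(B)$, since $|\im\alpha(x)|\le4<2\pi$ there. We solve \eqref{eq:ray} for all $\bk\in K$.

Write $A=\sum_{j\ge0}A_j$, where $A_j$ raises degrees by $j$. Then
\[
A_0=(\bk_s+\bk_\ell)\sum_j(1-r_{\beta_j})+m\sum_{q<p,\ \pm}(1-r_{\beta_p\pm\beta_q}).
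\]
Consider homogeneous polynomials of degree $n\ge1$, with the monomials as an orthonormal basis. Both sums are non-negative Hermitian operators. The first multiplies a monomial by twice its number of odd exponents, so it is at most $2n$. As $\re(\bk_s+\bk_\ell)>-\frac12$, the operator $n+A_0$ has positive definite real part and is invertible. Thus \eqref{eq:ray} has a unique formal solution $\sum G_n$, given by
\[
G_0=1,\qquad (n+A_0)G_n=\lambda(x)G_{n-1}-\sum_{j=1}^nA_jG_{n-j}.
\]
Each $G_n$ is holomorphic in $\bk$ and polynomial of degree at most $n$ in $\lambda$.

Choose $M>0$ such that $|A\varphi(x)|\le M\max_w|\varphi(wx)|$ for all $\varphi$, $x\in B$ and $\bk\in K$, and take an integer $N\ge2M$. Put $P=\sum_{n<N}G_n$ and $S=-(E+A-\lambda(x))P$. For holomorphic functions on $B$ define
\[
\|\varphi\|_*=\sup_{x\ne0}\|x\|^{-N}e^{-H_\lambda(x)}|\varphi(x)|,\qquad
L\varphi(x)=\int_0^1e^{(1-t)\lambda(x)}\varphi(tx)\,\frac{dt}t .
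\]
The function $S$ vanishes to order $N$ at $x=0$ and has degree at most $N$ in $\lambda$, so $\|S\|_*\le C(1+\|\lambda\|)^N$. If $\|\varphi\|_*<\infty$, then
\[
(E-\lambda(x))L\varphi=\varphi,\qquad \|L\varphi\|_*\le N^{-1}\|\varphi\|_*,\qquad \|A\varphi\|_*\le M\|\varphi\|_* ,
\]
where we used $H_\lambda(twx)=tH_\lambda(x)$. Hence $Z=\sum_{j\ge0}(-LA)^jLS$ converges, locally uniformly in $(\lambda,\bk)$, and $\|Z\|_*\le2\|S\|_*$. Since $Z=L(S-AZ)$, the function $P+Z$ solves \eqref{eq:ray}, and it satisfies the asserted bound.

For $\bk\in K\cap\UU_+$, the functions $P+Z$ and $G$ have the same Taylor series. So $F(\lambda,\bk;x)=|W|^{-1}\sum_w(P+Z)(wx)$ on $B\cap\fa$ for these $\bk$, and for all $\bk\in K$ by analytic continuation.
\end{proof}

For real $x$ we have $H_\lambda(x)\le\|\re\lambda\|\,\|x\|$. Cauchy's inequalities on polydiscs of radius comparable to $(1+\|\lambda\|)^{-1}$ show that each $x$-derivative of $F$ satisfies the same bound on compact subsets of $\fa$, with a larger $N$.

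\section{The transform and its contour inverse}\label{sec:transform}

In this section we define the two transforms and show that they are holomorphic in $\bk$.

On $\eta+(\iR)^n$, with $\eta\in\RR^n$, we use the measure $d\mu(z)=(2\pi)^{-n}d(\im z)$; for $n=0$ it is the unit mass. The Paley-Wiener space $\PW$ consists of the entire functions $\phi$ on $\CC^r$ such that, for some $R>0$,
\begin{equation}\label{eq:PW}
\sup_\lambda\,(1+\|\lambda\|)^ne^{-R\|\re\lambda\|}|\phi(\lambda)|<\infty\qquad\text{for all }n\in\NN.
\end{equation}
The hypergeometric Fourier transform of $f\in C_0^\infty(\fa)^W$ is
\[
\FF_\bk f(\lambda)=\int_{\fa_+}f(x)F(\lambda,\bk;x)\,\delta_\bk(x)\,dx .
\]
It is holomorphic in $(\lambda,\bk)\in\CC^r\times\UU$. The next theorem is contained in \cite[Lemma~7.8, Theorems~8.6 and~9.13]{Op95}. Part (3) is needed only for Corollary~\ref{cor:PW}.

\begin{thm}[Opdam]\label{thm:Opdam}
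Let $\bk\in\UU_+$, $f\in C_0^\infty(\fa)^W$ and $\phi\in\PW^W$. Put
\[
\JJ_{\bk,\emptyset}\,\phi(x)=\frac1{|W|}\int_{(\iR)^r}\phi(\lambda)F(\lambda,\bk;x)\,|\cc(\lambda,\bk)|^{-2}d\mu(\lambda).
\]
\begin{enumerate}
\item $\FF_\bk(T(\bk,p)f)=p\,\FF_\bk f$ for every $W$-invariant polynomial $p$.
\item $\JJ_{\bk,\emptyset}\,\FF_\bk f=f$.
\item $\JJ_{\bk,\emptyset}\,\phi$ is supported in a ball that depends only on $\phi$, and $\FF_\bk\JJ_{\bk,\emptyset}\,\phi=\phi$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:decay}
For $f\in C_0^\infty(\fa)^W$ we have $\FF_\bk f\in\PW^W$, and \eqref{eq:PW} holds locally uniformly in $\bk\in\UU$.
\end{prop}

\begin{proof}
Let $f$ be supported in the ball $\|x\|\le R$. Then $T(\bk,p)f$ is a polynomial in $\bk$ whose coefficients are smooth and supported in that ball. So Theorem~\ref{thm:Opdam}(1) extends to $\bk\in\UU$, and Lemma~\ref{lem:F} gives
\[
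|p(\lambda)\FF_\bk f(\lambda)|\le C_p(1+\|\lambda\|)^Ne^{R\|\re\lambda\|}
\]
locally uniformly in $\bk$, with $N$ independent of $p$. Take for $p$ the powers of the polynomials $\sum_j\lambda_j^{2l}$ $(1\le l\le r)$. These are homogeneous and have no common zero except $0$, so \eqref{eq:PW} follows.
\end{proof}

For $\phi\in\PW^W$, $\bk\in\UU$ and $x\in\fa_+$ define
\begin{equation}\label{eq:J}
\JJ_\bk\phi(x)=\int_{\eta+(\iR)^r}\phi(\lambda)\,\varPhi(\lambda,\bk;x)\,\cc(-\lambda,\bk)^{-1}d\mu(\lambda).
\end{equation}
Here $\eta\in-\Cl(\fa_+^*)$ is any point such that $\cc(-\lambda,\bk)^{-1}$ is regular for $\re\lambda\in\eta-\Cl(\fa_+^*)$. The integral converges by Lemma~\ref{lem:Phi}. Two choices $\eta,\eta'$ give the same value, because both contours can be moved to $\eta+\eta'$.

\begin{prop}\label{prop:J}
$\JJ_\bk\phi(x)$ is holomorphic in $\bk\in\UU$, and it equals $\JJ_{\bk,\emptyset}\,\phi(x)$ for $\bk\in\UU_+$.
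\end{prop}

\begin{proof}
By \eqref{eq:c}, we may take $\eta=-(R,\dots,R)$ for any $R\ge0$ such that $R+\bk_s+1$ and $R+\bk_s+2\bk_\ell$ have positive real parts. One contour therefore serves for all $\bk$ in a compact set, and holomorphy follows from Lemma~\ref{lem:Phi}. For $\bk\in\UU_+$ take $\eta=0$, average the integrand over $W$, and use \eqref{eq:F}.
\end{proof}

\section{Analyticity of the spectral measure}\label{sec:measure}

In this section we define the measure of \cite{HOS} for $\bk\in\UU_\RR$ and prove that it depends analytically on $\bk$.

Let $a\le b$ be the numbers $\bk_s+1$ and $\bk_s+2\bk_\ell$ in increasing order. Then $a+b>0$. (In the notation of \cite{HOS}, $a=\boldsymbol\alpha-|\boldsymbol\beta|+1$ and $b=\boldsymbol\alpha+|\boldsymbol\beta|+1$.) We call $\xi=(\xi_1,\dots,\xi_i)$, $0\le i\le r$, a \emph{string} if
\[
\xi_1\in a+2\NN,\qquad \xi_{j+1}\in\xi_j+2m+2\NN\quad(1\le j<i).
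\]
Put $s(\xi)=\xi_i+2m$, and $s(\emptyset)=a$ for the empty string. Thus, for $i<r$, $(\xi,y)$ is a string exactly when $y\in s(\xi)+2\NN$. Let $D_\bk(\varTheta_i)$ be the finite set of strings of length $i$ with all entries negative, and let $D_\bk=\bigsqcup_{i=0}^rD_\bk(\varTheta_i)$.

Define $h_s(z)=\Gamma(\frac{s+z}2)\Gamma(\frac{s-z}2)$ and
\[
u(z)=-\frac{2^{2\bk_s-1}z}{\pi}\,\frac{h_b(z)}{h_{2-a}(z)},\qquad
v(z,y)=\frac{y^2-z^2}4\,\frac{h_{2m-y}(z)}{h_{2-2m-y}(z)} .
\]
For $m=0$ the meromorphic function $v$ is identically $1$. For $\xi\in D_\bk(\varTheta_i)$ put
\begin{equation}\label{eq:d}
\tilde d(\xi)=\frac1{|\mathfrak S_\xi|}\prod_{j=1}^iu(\xi_j)\prod_{q<p}v(\xi_p,\xi_q),\qquad
d_{\varTheta_i}(\xi,\bk)=\gamma_i(\bk)^2\,\tilde d(\xi).
\end{equation}
Here $\mathfrak S_\xi$ is the stabilizer of $\xi$ in $\mathfrak S_i$, which is trivial if $m>0$. These are the constants of \cite[(5.1), (5.2)]{HOS}. For non-empty $\xi$ we have $-b<a\le\xi_j<0$, and $\xi_q+2m\le\xi_p$ when $q<p$. So all Gamma functions in $\tilde d(\xi)$ have positive arguments (we omit $v$ if $m=0$), and $\tilde d(\xi)>0$.

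For a $W$-invariant function $\psi$ define
\begin{equation}\label{eq:nu}
\int\psi\,d\nu_\bk=\sum_{i=0}^r\frac1{2^{r-i}(r-i)!}\sum_{\xi\in D_\bk(\varTheta_i)}d_{\varTheta_i}(\xi,\bk)
\int_{(\iR)^{r-i}}\frac{\psi(\xi,z)\,d\mu(z)}{|\cc^{\varTheta_i}((\xi,z),\bk)|^{2}} .
\end{equation}

We first write out the density. By the duplication formula,
\begin{align*}
\frac1{\tilde\cc_p(\lambda)\tilde\cc_p(-\lambda)}&=\omega(\lambda_p),&
\omega(z)&=\frac{2^{2\bk_s-2}}\pi\,\frac{h_a(z)h_b(z)}{\Gamma(z)\Gamma(-z)},\\
\frac1{\tilde\cc_{pq}(\lambda)\tilde\cc_{pq}(-\lambda)}&=g(\lambda_p,\lambda_q),&
g(z,y)&=\frac{h_{2m+y}(z)\,h_{2m-y}(z)}{h_y(z)\,h_{-y}(z)} .
\end{align*}
The function $g$ is symmetric and even in each variable. If $m=0$, then $g=1$. If $m>0$, then $g$ is regular for $|\re z|,|\re y|<m$ and vanishes there on $z=y$. For any tuple $\xi$ put
\[
\omega_\xi(z)=\omega(z)\prod_qg(z,\xi_q).
\]
Since $\tilde\cc_{pq}$ is even in $\lambda_q$, the complex conjugate of $\cc^{\varTheta_i}(\lambda,\bk)$ at a point $\lambda=(\xi,z)$ of \eqref{eq:nu} is $\cc^{\varTheta_i}(-\lambda,\bk)$. Hence $\int\psi\,d\nu_\bk=\gamma_r(\bk)^2\sum_{\xi\in D_\bk}I_\xi$, where, for $\xi$ of length $r-n$,
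\begin{equation}\label{eq:I}
I_\xi=\frac{\tilde d(\xi)}{2^nn!}\int_{(\iR)^n}\psi(\xi,z)\prod_{l=1}^n\omega_\xi(z_l)\prod_{q<p}g(z_p,z_q)\,d\mu(z).
\end{equation}

Now put
\[
\tau_s(z)=\frac{\pi\sin\pi z}{\cos\pi z-\cos\pi s},\qquad U_\xi(z)=u(z)\prod_qv(z,\xi_q).
\]
Both functions are odd in $z$, and $\tau_s$ depends only on $s$ modulo $2\ZZ$.

\begin{lem}\label{lem:factor}
For every string $\xi$ we have $\omega_\xi=\tau_{s(\xi)}U_\xi$.
\end{lem}

\begin{proof}
The reflection formula gives
\[
h_s(z)h_{2-s}(z)=\frac{2\pi\tau_s(z)}{\sin\pi z},\qquad \frac1{\Gamma(z)\Gamma(-z)}=-\frac{z\sin\pi z}\pi .
\]
Apply the first identity with $s=a$, $y+2m$ and $y$, and note that $h_{2-y}/h_{-y}=(y^2-z^2)/4$. We obtain
\[
\omega(z)=\tau_a(z)u(z),\qquad g(z,y)=\frac{\tau_{y+2m}(z)}{\tau_y(z)}\,v(z,y).
\]
Since $\tau_{\xi_1}=\tau_a$ and $\tau_{\xi_{q+1}}=\tau_{\xi_q+2m}$, the product telescopes.
\end{proof}

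For $\xi\in D_\bk$, the function $U_\xi$ is holomorphic where $|\re z|$ is less than $b$ and less than every $-\xi_q$. For real $s$, the only possible pole of $\tau_s$ on $\iR$ is a simple one at $0$, where $U_\xi$ vanishes. So the density in \eqref{eq:I} is continuous and of polynomial growth.

\begin{lem}\label{lem:cross}
Let $0<\varepsilon<1$, and let $V$ be odd, holomorphic and rapidly decreasing on the strip $|\re z|\le\varepsilon$. For $t\in(-\varepsilon,\varepsilon)$ put
\begin{equation}\label{eq:Lambda1}
\Lambda_tV=\frac12\int_{\iR}\tau_tV\,d\mu+\begin{cases}V(t)&(t<0),\\0&(t\ge0).\end{cases}
\end{equation}
Then
\begin{equation}\label{eq:Lambda2}
\Lambda_tV=\frac12\int_{\varepsilon+\iR}\tau_tV\,d\mu+\frac12V(t).
\end{equation}
\end{lem}

\begin{proof}
For $t\ne0$, the only pole of $\tau_t$ between the two lines is $z=|t|$, with residue $-1$. Hence $\int_{\iR}\tau_tV\,d\mu=\int_{\varepsilon+\iR}\tau_tV\,d\mu+V(|t|)$. This also holds for $t=0$, since $V(0)=0$ and $\tau_0V$ is regular. Now use that $V$ is odd.
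\end{proof}

We call a holomorphic function $\psi_\bk(\lambda)$ on $\UU\times\CC^r$ \emph{admissible} if it is $W$-invariant in $\lambda$ and, for every $n$, the function $(1+\|\lambda\|)^n\psi_\bk(\lambda)$ is bounded when $\bk$ and $\re\lambda$ stay in compact sets.

\begin{prop}\label{prop:analytic}
If $\psi$ is admissible, then $\bk\mapsto\int\psi_\bk\,d\nu_\bk$ is real analytic on $\UU_\RR$.
\end{prop}

\begin{proof}
Fix $\bk^0\in\UU_\RR$. Near $\bk^0$ we may take $a$ and $b$ to be the affine functions $\bk_s+1$ and $\bk_s+2\bk_\ell$ in a fixed order. This is clear if they differ at $\bk^0$. If they agree there, both are positive nearby, so only $I_\emptyset$ occurs, and it is symmetric in $a,b$.

Put $t=a(\bk)-a(\bk^0)$. The strings for $\bk$ arise from those for $\bk^0$ by adding $t$ to every entry. We regard them in this way as functions of $\bk$, also for complex $\bk$. Let $D^0$ be the set of strings whose entries are negative at $\bk^0$. The entries of a string are non-decreasing and lie in a discrete set. So for real $\bk$ near $\bk^0$, the set $D_\bk$ consists of $D^0$ and, if $t<0$, of the strings of the form
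\[
(\xi,t^{(j)})=(\xi,\underbrace{t,\dots,t}_{j})\qquad(\xi\in D^0,\ j\ge1).
\]
Fix $\xi\in D^0$, of length $r-n$. Let $\Sigma_\xi$ be the sum of $I_\xi$ and of those $I_{(\xi,t^{(j)})}$ that occur. It suffices to show that $\Sigma_\xi$ extends holomorphically to a complex neighborhood of $\bk^0$.

Choose $\varepsilon\in(0,1)$ smaller than the values of $b$ and of all $-\xi_q$ at $\bk^0$, and smaller than $m$ if $m>0$. For complex $\bk$ near $\bk^0$ the coefficient $\tilde d(\xi)$ is holomorphic, and
\[
V(z)=\psi_\bk(\xi,z)\prod_{l=1}^nU_\xi(z_l)\prod_{q<p}g(z_p,z_q)
\]
is holomorphic in $(\bk,z)$ and uniformly rapidly decreasing on the tube $|\re z_l|\le\varepsilon$. Moreover, $V$ is symmetric and odd in each $z_l$. Write $s=s(\xi)=s^0+t$, with $s^0$ constant. By Lemma~\ref{lem:factor}, the integrand in \eqref{eq:I} is $V(z)\prod_l\tau_s(z_l)$.

Suppose first that $s^0\notin2\ZZ$. Then $(\xi,t)$ is not a string, so $\Sigma_\xi=I_\xi$. For $\bk$ near $\bk^0$, the function $\tau_s$ is uniformly bounded on $\iR$ and holomorphic in $\bk$. Hence $I_\xi$ is holomorphic.

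Suppose now that $s^0\in2\ZZ$, so that $\tau_s=\tau_t$. We claim that for real $\bk$ near $\bk^0$
\begin{equation}\label{eq:claim}
\Sigma_\xi=\frac{\tilde d(\xi)}{n!}\,\Lambda_t^{\otimes n}V,
\end{equation}
where $\Lambda_t$ is applied in each of the $n$ variables. This will finish the proof. Indeed, $\tau_t$ is bounded on $\varepsilon+\iR$ and holomorphic in $t$ for complex $|t|\le\varepsilon/2$, so \eqref{eq:Lambda2} extends the right side of \eqref{eq:claim} holomorphically.

To prove the claim we use \eqref{eq:Lambda1}. For $t\ge0$ both sides are $I_\xi$. For $t<0$ we expand the tensor power. There are $\binom nj$ equal terms in which $j$ variables are evaluated at $t$. Each remaining variable carries the factor $\tau_t(z)U_\xi(z)g(z,t)^j=\omega_{(\xi,t^{(j)})}(z)$. So the contribution of these terms to \eqref{eq:claim} is the expression \eqref{eq:I} for the tuple $(\xi,t^{(j)})$, with the coefficient $\tilde d(\xi,t^{(j)})$ replaced by
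\[
C_j=\frac1{j!}\,\tilde d(\xi)\,U_\xi(t)^j\,g(t,t)^{j(j-1)/2}.
\]
The term $j=0$ is $I_\xi$. For $1\le j\le n$ we must check that $C_j=\tilde d(\xi,t^{(j)})$ if $(\xi,t^{(j)})$ is a string, and that $C_j=0$ otherwise.

\begin{itemize}
\item Let $s^0>0$. Then none of these tuples is a string. Also $\xi=\emptyset$ or $m>0$, so $U_\xi$ has the factor $1/h_{2-s}$. Its value at $t$ contains $1/\Gamma(1-s^0/2)=0$. Thus $C_j=0$.
\item Let $s^0\le0$ and $m>0$. Then only $j=1$ gives a string. We have $C_1=\tilde d(\xi)U_\xi(t)=\tilde d(\xi,t)$ by \eqref{eq:d}, and $C_j=0$ for $j\ge2$ because $g(t,t)=0$.
\item Let $s^0\le0$ and $m=0$. Then every $j$ gives a string, and its stabilizer has order $j!\,|\mathfrak S_\xi|$. Since $g=v=1$, we get $C_j=\tilde d(\xi)u(t)^j/j!=\tilde d(\xi,t^{(j)})$.
\end{itemize}
This proves \eqref{eq:claim}.
\end{proof}

\section{The inversion formula and its consequences}\label{sec:inversion}

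In this section we combine Proposition~\ref{prop:analytic} with Opdam's theorem. For $\bk\in\UU_\RR$, $\phi\in\PW^W$ and $0\le i\le r$ put
\[
\JJ_{\bk,\varTheta_i}\phi(x)=\frac1{2^{r-i}(r-i)!}\sum_{\xi\in D_\bk(\varTheta_i)}d_{\varTheta_i}(\xi,\bk)
\int_{\xi\times(\iR)^{r-i}}\frac{\phi(\lambda)F(\lambda,\bk;x)}{|\cc^{\varTheta_i}(\lambda,\bk)|^2}\,d\mu .
\]
By Lemma~\ref{lem:F} and the remark following it, these integrals converge absolutely and define elements of $C^\infty(\fa)^W$. The following is \cite[Theorem~5.3]{HOS}.

\begin{thm}[Inversion formula]\label{thm:main}
Let $\bk_s,\bk_m,\bk_\ell$ be real numbers with $\bk_s+\bk_\ell>-\frac12$ and $\bk_m\ge0$. Then
\begin{align}
\JJ_\bk\phi(x)&=\sum_{i=0}^r\JJ_{\bk,\varTheta_i}\phi(x)&&(\phi\in\PW^W,\ x\in\fa_+),\label{eq:main1}\\
f(x)&=\sum_{i=0}^r\JJ_{\bk,\varTheta_i}\FF_\bk f(x)&&(f\in C_0^\infty(\fa)^W,\ x\in\fa).\label{eq:main2}
\end{align}
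\end{thm}

\begin{proof}
Fix $x$. The right sides are $\int\psi_\bk\,d\nu_\bk$ for
\[
\psi_\bk(\lambda)=\phi(\lambda)F(\lambda,\bk;x)\qquad\text{and}\qquad\psi_\bk(\lambda)=\FF_\bk f(\lambda)F(\lambda,\bk;x).
\]
These functions are admissible by Lemma~\ref{lem:F} and Proposition~\ref{prop:decay}. So the right sides are real analytic on $\UU_\RR$ by Proposition~\ref{prop:analytic}. The left side of \eqref{eq:main1} is real analytic by Proposition~\ref{prop:J}, and that of \eqref{eq:main2} is constant in $\bk$.

For $\bk\in\UU_+$ we have $a>0$, so only the term $i=0$ occurs, and it is $\JJ_{\bk,\emptyset}$. In this case \eqref{eq:main1} is Proposition~\ref{prop:J} and \eqref{eq:main2} is Theorem~\ref{thm:Opdam}(2). Since $\UU_\RR$ is connected, both identities hold on $\UU_\RR$.
\end{proof}

The density in \eqref{eq:I} is invariant under signed permutations of $z$. We may therefore regard $\nu_\bk$ as a positive measure on
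\[
X_\bk=\bigsqcup_{i=0}^rD_\bk(\varTheta_i)\times\sqrt{-1}\,\{y\in\RR^{r-i}\,;\,0\le y_1\le\dots\le y_{r-i}\},
\]
given on the $i$-th part by $d_{\varTheta_i}|\cc^{\varTheta_i}|^{-2}d\mu$. Distinct points of $X_\bk$ are not $W$-conjugate, and $\bar\lambda\in W\lambda$ for $\lambda\in X_\bk$.

\begin{cor}[Paley-Wiener and Plancherel theorems]\label{cor:PW}
For $\bk$ as in Theorem~\ref{thm:main}, $\FF_\bk$ is a bijection of $C_0^\infty(\fa)^W$ onto $\PW^W$. It extends to a unitary operator from $L^2(\fa_+,\delta_\bk dx)$ onto $L^2(X_\bk,\nu_\bk)$.
\end{cor}

\begin{proof}
Injectivity follows from \eqref{eq:main2}. Given $\phi\in\PW^W$, put $f_\bk=\sum_i\JJ_{\bk,\varTheta_i}\phi$. For each $x$, the value $f_\bk(x)$ is real analytic in $\bk$. So Theorem~\ref{thm:Opdam}(3) shows that all $f_\bk$ are supported in one ball $\Omega$. For fixed $\lambda'\in\CC^r$, Fubini's theorem gives $\FF_\bk f_\bk(\lambda')=\int\psi_\bk\,d\nu_\bk$ with
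\[
\psi_\bk(\lambda)=\phi(\lambda)\int_{\Omega\cap\fa_+}F(\lambda,\bk;x)F(\lambda',\bk;x)\,\delta_\bk(x)\,dx ,
\]
which is admissible. Thus $\FF_\bk f_\bk(\lambda')$ is real analytic in $\bk$. It equals $\phi(\lambda')$ on $\UU_+$, hence on $\UU_\RR$. This proves the first assertion.

For $\lambda\in X_\bk$ the function $F(\lambda,\bk;\cdot)$ is real-valued. Integrating \eqref{eq:main2} against $\bar f\delta_\bk$ over $\fa_+$ therefore shows that $\FF_\bk$ is isometric.

It remains to see that $\PW^W$ is dense in $L^2(X_\bk,\nu_\bk)$. Its restriction to $X_\bk$ is an algebra of continuous functions vanishing at infinity, and it is closed under complex conjugation. It has no common zero, and it separates points because it is stable under multiplication by $W$-invariant polynomials. By the Stone-Weierstrass theorem it is uniformly dense among the continuous functions vanishing at infinity. If $\varphi\in L^2(X_\bk,\nu_\bk)$ is orthogonal to it, then for every $\phi\in\PW^W$ the finite measure $\phi\bar\varphi\,d\nu_\bk$ annihilates this algebra and so vanishes. Hence $\varphi=0$.
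\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} F.~Baudoin and A.~Reber, \emph{Geometric functionals of Brownian motion on Hermitian symmetric spaces of non-compact type}, arXiv:2605.28377.

\bibitem{DS} J.~F.~van Diejen and J.~V.~Stokman, \emph{Multivariable $q$-Racah polynomials}, Duke Math. J. \textbf{91} (1998), 89--136.

\bibitem{DJO} C.~F.~Dunkl, M.~F.~E.~de Jeu and E.~M.~Opdam, \emph{Singular polynomials for finite reflection groups}, Trans. Amer. Math. Soc. \textbf{346} (1994), 237--256.

\bibitem{FJ} M.~Flensted-Jensen, \emph{Spherical functions on a simply connected semisimple Lie group. II}, Math. Ann. \textbf{228} (1977), 65--92.

\bibitem{Ga} R.~Gangolli, \emph{On the Plancherel formula and the Paley-Wiener theorem for spherical functions on semisimple Lie groups}, Ann. of Math. \textbf{93} (1971), 150--165.

\bibitem{He} G.~J.~Heckman, \emph{Hypergeometric and spherical functions}, Part~I of G.~Heckman and H.~Schlichtkrull, Harmonic Analysis and Special Functions on Symmetric Spaces, Academic Press, 1994.

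\bibitem{HO} G.~J.~Heckman and E.~M.~Opdam, \emph{Root systems and hypergeometric functions I}, Compositio Math. \textbf{64} (1987), 329--352.

\bibitem{HOS} T.~Honda, H.~Oda and N.~Shimeno, \emph{Inversion formula for the hypergeometric Fourier transform associated with a root system of type $BC$}, J. Math. Soc. Japan \textbf{76} (2024), 73--109; arXiv:2007.08281.

\bibitem{dJ} M.~F.~E.~de Jeu, \emph{The Dunkl transform}, Invent. Math. \textbf{113} (1993), 147--162.

\bibitem{Ne} Yu.~A.~Neretin, \emph{Plancherel formula for Berezin deformation of $L^2$ on Riemannian symmetric space}, J. Funct. Anal. \textbf{189} (2002), 336--408; arXiv:math/9911020.

\bibitem{Op93} E.~M.~Opdam, \emph{An analogue of the Gauss summation formula for hypergeometric functions related to root systems}, Math. Z. \textbf{212} (1993), 313--336.

\bibitem{Op95} E.~M.~Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

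\bibitem{Op99} E.~M.~Opdam, \emph{Cuspidal hypergeometric functions}, Methods Appl. Anal. \textbf{6} (1999), 67--80.

\bibitem{Sh} N.~Shimeno, \emph{The Plancherel formula for spherical functions with a one-dimensional $K$-type on a simply connected simple Lie group of Hermitian type}, J. Funct. Anal. \textbf{121} (1994), 330--388.

\bibitem{St} J.~V.~Stokman, \emph{On $BC$ type basic hypergeometric orthogonal polynomials}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1527--1579.

\end{thebibliography}

\end{document}
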